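# A finite-size criterion and the stability of the spin gap for quantum spin tubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite-size criterion is proved for the spin gap of Heisenberg tubes with antiferromagnetic legs and arbitrary rung couplings. If the spin gap of one ring of $L$ rungs exceeds a constant times $1/L$, then every longer ring retains a fixed fraction of that gap. The order $1/L$ is optimal, the constant is independent of the rung couplings, and nothing is assumed about singlet excitations. As an application, we show that the spin-gapped set of the isosceles spin 1/2 three-leg tube is open, with an explicit bound on its width. The spin gap therefore cannot be confined to the equilateral point, which settles a disagreement between density matrix renormalization group studies. The tube is dimerized throughout the gapped set. Everywhere else, including the transition points, its spin gap is of exact order $1/L$.

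## I. Introduction

Few methods turn information about a finite quantum system into a theorem about its gap in the thermodynamic limit. The criteria of Knabe [1] and of Gosset and Mozgunov [2], like the stability theorem of Michalakis and Zwolak [3], require a frustration-free Hamiltonian. Recently, the Haldane gap was proved by a bootstrap for the purities of the Gibbs state and of a spatial transfer operator [4]. That criterion needs nearly pure thermal data as input, and it fails in a dimerized phase [5]. Grover [6] has extended it to degeneracies arising from on-site symmetries, again starting from partition functions. Gap stability in chains is also the subject of Ref. [7], which I have not been able to consult.

Odd-leg spin tubes are a natural test case, since they are not frustration-free and their gap comes with broken translational symmetry. For the three-leg tube, numerical studies have disagreed on whether the gap survives a small asymmetry of the rungs [8,9]. Chen, Shi, Liu and Zhou [10] found a finite gapped window from the ground-state fidelity of tensor network states. Fuji *et al.* [11] later supported this picture by bosonization and level spectroscopy. To my knowledge, neither scenario has been rigorously excluded.

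In this paper we prove a criterion of Knabe's type for the spin gap of these systems. Its only input is the spin gap of a single ring. It implies that a gap at the equilateral point necessarily extends to a window. The gap at the equilateral point itself, on which Refs. [8–11] agree, is not proved here.

## II. Transfer matrices for quantum spin tubes

Consider $n$ legs of spin $S$, with $nS$ half an odd integer, closed into a ring of an even number $N$ of rungs:

$$
H_N=\sum_{x=1}^N(u_x+v_x),\qquad v_x=J\sum_{j=1}^n\mathbf S_{x,j}\cdot\mathbf S_{x+1,j},\qquad J>0. \tag{1}
$$

The rung term $u_x$ is the same on every rung. It may be any Hermitian operator invariant under spin rotations and time reversal, so Heisenberg rung couplings of any sign and size are allowed.

Let $E_N=Ne_N$ be the ground-state energy. The spin gap $\Delta_N$ is defined so that $E_N+\Delta_N$ is the lowest energy with nonzero total spin. Put

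$$
w=nJS(S+1),\qquad K_0=10^{10}.
$$

**Theorem 1.** *If $\Delta_L\ge K_0w/L$ for one even $L$, then $\Delta_N\ge\Delta_L/360$ for every even $N\ge L$.*

The proof occupies Secs. II–IV. We work in the $S^z$ basis and write $m_x=\sum_jS^z_{x,j}$. The rung terms change no $m_x$. Each off-diagonal element of $v_x$ moves one unit of magnetization across bond $x$, and we call this an *exchange*. In any row of $v_x$, the moduli of these elements sum to at most $w$. Also $\|v_x\|\le w$.

For a real function $G$ of the $m$'s, let $\delta_xG$ be its largest change under an exchange on bond $x$. Let $H'$ be $H_N$ plus a real function of the $m$'s, and let $\psi$ be a normalized eigenvector with eigenvalue $E'$. The Schur test gives

$$
\langle G\psi|H'-E'|G\psi\rangle=\tfrac12\langle\psi|[G,[H_N,G]]|\psi\rangle\le\frac w2\sum_x(\delta_xG)^2. \tag{2}
$$

The spin flip $R=e^{i\pi S^x_{\rm tot}}$ reverses all $m_x$. It has eigenvalues $\pm1$ and equals $1$ on singlets. Thus $H_N\ge E_N+\Delta_N$ in the sector $R=-1$, which contains $G\psi$ whenever $R\psi=\psi$ and $G$ is odd. If $\Delta_N>0$, the ground state is a singlet. Taking $G=m_x$ and using $m_x^2\ge1/4$, we obtain

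$$
\Delta_N\le4w. \tag{3}
$$

We now express reflection positivity [12,13] through spatial transfer matrices [4,14]. Fix an inverse temperature $\beta$ and a Trotter step $\epsilon=\beta/p$. Let $Y^0=1$, and let $Y^1,\dots,Y^{3n}$ be the operators $i\sqrt{\epsilon J}\,S_j^\mu$ on a rung. Then $1-\epsilon v_x=\sum_aY^a_xY^a_{x+1}$.

Cut the ring into segments. To a segment with internal Hamiltonian $\Gamma$ and end rungs $l,r$, attach the tensor and the matrix

$$
A^{aa'}=\tfrac12e^{-\epsilon\Gamma}\{Y_l^a,Y_r^{a'}\},\qquad
M_\Gamma(\mathbf a,\mathbf a')=\operatorname{Tr}\prod_{t=1}^pA^{a_ta'_t}.
$$

Contracting the tensors around the ring gives $1-\epsilon H+O(\epsilon^2)$. The trace of the product of the matrices $M_\Gamma$ therefore tends to the partition function as $p\to\infty$.

Time reversal fixes every $Y^a$ and conjugates traces. Hence $M_\Gamma^\dagger$ is the matrix of the mirrored, time-reversed segment. In particular, the matrix $T_\beta$ of a single rung is real and symmetric. In terms of Schatten norms,

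$$
\|T_\beta\|_N^N\to Z_N(\beta)=\operatorname{Tr}e^{-\beta H_N},
$$

while $\|M_\Gamma\|_2^2$ tends to the partition function of the ring formed by the segment and its time-reversed mirror image.

In the three lemmas below we apply Hölder's inequality at fixed $p$, let $p\to\infty$, and then let $\beta\to\infty$. The first is the standard Gaussian domination bound [13,15].

**Lemma 1.** $\Delta_N\ge2J/(nN)$.

*Proof.* For real $t$, replace $S_j^z$ by $S_j^z-t$ in the $Y$'s, and $u$ by $u-2Jtm+nJt^2$. The resulting rung matrix satisfies $T(t)^\dagger=T(-t)$.

A ring of matrices $T(t)$ represents $H_N-4JtS^z_{\rm tot}+2nNJt^2$. In a ring of alternating $T(t)$ and $T(-t)$ all added terms cancel, so it represents $H_N$. Since $|\operatorname{Tr}T(t)^N|\le\operatorname{Tr}[T(t)T(t)^\dagger]^{N/2}$, we obtain

$$
H_N-4JtS^z_{\rm tot}+2nNJt^2\ge E_N .
$$

Take $S^z_{\rm tot}=1$ and $t=1/(nN)$. ∎

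The second lemma compares rings of different lengths. It uses a variant of the sine-square deformation [16].

**Lemma 2.** *For all even $L$ and $N$, $e_N\le e_L+\pi^2w/(2L^2)$.*

*Proof.* On the ring of length $L$, put

$$
f_x=\sin(\pi x/L),\qquad H[f]=\sum_{x=0}^{L-1}(f_x^2u_x+f_xf_{x+1}v_x).
$$

Its rung matrices are $T_{\beta f_x^2}$. The matrix $T_0$ has a single nonzero entry, equal to $(2S+1)^n$. Bounding the other operator norms by Schatten $N$-norms gives

$$
\operatorname{Tr}e^{-\beta H[f]}\le(2S+1)^n\prod_{x=1}^{L-1}Z_N(\beta f_x^2)^{1/N}.
$$

Hence $H[f]\ge e_N\sum_xf_x^2$.

Evaluate this inequality in a translationally invariant mixture of ground states of $H_L$. Since $\sum f_xf_{x+1}=\cos(\pi/L)\sum f_x^2$, the result is $e_N\le e_L+w[1-\cos(\pi/L)]$. ∎

The third lemma is a chessboard estimate. Let $H_N(\theta)$ denote the ring in which the spins at one end of one bond are rotated by $\theta$ about the $z$ axis.

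**Lemma 3.** *Let $N\ge L$, and take $k\ge0$ disjoint segments of $L/2$ rungs. Let $U_i$ be a real even function of the $m$'s in segment $i$, and let $\bar U_i$ be its mirror image on the other half of a ring of length $L$. If $\mathcal E_i$ is the ground-state energy of $H_L-U_i-\bar U_i$, then*

$$
H_N(\theta)-\sum_iU_i\ge E_N-\sum_i\Big[\frac{E_L-\mathcal E_i}{2}+\frac{3w}{L}\Big].
$$

*Proof.* Rotations of individual rungs about $z$ commute with every $u_x$ and $U_i$. They move the twist to a bond that is interior to no segment. There it inserts an orthogonal matrix into the trace, which changes no Schatten norm.

Apply Hölder's inequality with exponent $2N/L$ for each segment and exponent $N$ for each remaining rung. Since $2N/L\ge2$, the norm of a segment is at most its 2-norm. The ground-state energy is therefore at least $\frac12\sum_i\mathcal E_i+(N-kL/2)e_N$. Now use Lemma 2 and $\pi^2/4<3$. ∎

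## III. Coarse-graining procedure for the height field

Assume the hypothesis of Theorem 1, fix an even $N\ge L$, and write

$$
\Delta=\Delta_L,\qquad\kappa=w/L.
$$

By Eq. (3), $L\ge K_0/4$.

Attach a height $h_x$ to each bond $x\in\mathbb Z$ by the rules $h_0\in\mathbb Z$ and $h_x-h_{x-1}=m_x$. Then

$$
h_x\in\mathbb Z+x/2,\qquad h_{x+N}=h_x+S^z_{\rm tot}.
$$

An exchange on bond $x$ changes $h_x$ and its periodic images by $\pm1$, and leaves all other heights fixed. The link between the pinning of such heights and broken translational symmetry goes back to Refs. [17,18].

Divide the $N$ bonds, as evenly as possible, into $B=\lceil N/\lfloor L/4\rfloor\rceil\ge4$ consecutive intervals $I_b$. Their lengths satisfy $L/8\le r_b\le L/4$. Continue the division periodically, and let $\eta_b$ be the average of $h_x$ over $I_b$.

Define an odd triangular wave $g$ by $g(\eta)=\eta$ for $|\eta|\le1/4$ and $g(\eta+\frac12)=-g(\eta)$. Thus $|g(\eta)|$ is the distance from $\eta$ to $\frac12\mathbb Z$. Let $c(\eta)$ be $\eta$ truncated to $[-\frac14,\frac14]$. Put

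$$
G_b=g(\eta_b),\qquad G'_b=c(\eta_{b+1}-\eta_b),\qquad W_b=G_b^2+G_b'^2\le\tfrac18 .
$$

The potential $W_b$ is small when the coarse height is pinned near $\frac12\mathbb Z$ and is locally flat.

Let $x_b$ be the first bond of $I_b$, and let $\Lambda_b$ be the segment of rungs $x_b+1,\dots,x_b+L/2$. Both $\eta_b-h_{x_b}$ and $\eta_{b+1}-\eta_b$ are linear in the $m$'s of $\Lambda_b$. Since $h_{x_b}\in\mathbb Z+x_b/2$, both $G_b$ and $G'_b$ are odd functions of these $m$'s alone. An exchange in $I_b$ changes $\eta_b$ by $1/r_b$, so

$$
\sum_x(\delta_xG_b)^2\le\frac8L,\qquad\sum_x(\delta_xG'_b)^2\le\frac{16}L. \tag{4}
$$

The same bounds hold when $\Lambda_b$ is placed in a ring of length $L$.

**Lemma 4.** *For every set $\mathcal A\subset\{1,\dots,B\}$ and every $\theta$,*

$$
H_N(\theta)-E_N\ge\sum_{b\in\mathcal A}\Big(\frac\Delta4W_b-8\kappa\Big). \tag{5}
$$

*Proof.* On the ring of length $L$, consider $H'=H_L-2\Delta(W_b+\bar W_b)$. Its ground-state energy satisfies $\mathcal E\le E_L$. It commutes with $R$, and in the sector $R=-1$ it is at least $E_L+\Delta/2$. Its ground state $\psi$ therefore has $R=1$.

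Apply Eq. (2) to $G_b$, $G'_b$ and their mirror images. Each of these maps $\psi$ into the sector $R=-1$. Adding the four inequalities and using Eq. (4),

$$
\frac\Delta2\langle\psi|W_b+\bar W_b|\psi\rangle\le24\kappa .
$$

Consequently $\mathcal E\ge E_L-96\kappa$. For any family of disjoint segments $\Lambda_b$, Lemma 3 now gives

$$
H_N(\theta)-E_N\ge\sum_b(2\Delta W_b-51\kappa).
$$

Each $\Lambda_b$ meets at most six others, so $\mathcal A$ splits into seven such families, some possibly empty. Averaging the seven inequalities gives Eq. (5). ∎

Notice that Eq. (5) involves the exact ground-state energy of the long ring. Its error is proportional to $|\mathcal A|$, however large $N$ is.

## IV. Propagation of defects in imaginary time

In the sector $S^z_{\rm tot}=1$, the height rises by one around the ring, so it cannot be pinned and flat everywhere. We show that the resulting defect costs a finite energy. The amplitudes of a frustrated tube have no definite sign, so we combine a Peierls argument [12] with inclusion–exclusion and operator norm estimates.

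Let $\omega$ denote a basis configuration with $S^z_{\rm tot}=1$ together with a choice of $h_0\in\mathbb Z$. Lift $H_N$ to a bounded operator $\tilde H$ on the $\ell^2$ space of these configurations, letting each exchange update the heights.

A Fourier transform in $h_0$ decomposes $\tilde H$ into the operators $H_N(\theta)$, restricted to $S^z_{\rm tot}=1$. Hence Eq. (5) holds for $\tilde H$. By continuity in $\theta$, the bottom of the spectrum of $\tilde H$ is at most $E_N+\Delta_N$. Set

$$
y=\sqrt{\frac{L\Delta}{10^7w}}>31,\qquad\tau=\frac{144y}{\Delta},\qquad\mathcal K=e^{-\tau(\tilde H-E_N)}.
$$

Then

$$
\|\mathcal K\|\ge e^{-\tau\Delta_N}. \tag{6}
$$

For one time step $\omega\to\omega'$, define three defect variables for each $b$:

$$
\chi_{b,0}=\mathbf 1\big[W_b(\omega')\ge\tfrac1{36}\big],\qquad
\chi_{b,\pm}=\chi\big(\pm[\eta_b(\omega')-\eta_b(\omega)]\big),
$$

where $\chi(z)=\min\{1,e^{12y(z-1/6)}\}$. All three take values in $[0,1]$.

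**Lemma 5.** *Multiply the kernel $\mathcal K(\omega',\omega)$ by any $k$ distinct defect variables. The resulting operator has norm at most $e^{-0.6yk}$.*

*Proof.* Let $\mathcal A_0$, $\mathcal A_+$ and $\mathcal A_-$ be the sets of indices $b$ that occur with each type. We use exponential weights in the manner of Agmon [19]. For $0\le t\le\tau$, put

$$
F_t=36y\,\frac t\tau\sum_{b\in\mathcal A_0}W_b+6y\sum_{b\in\mathcal A_+}\eta_b-6y\sum_{b\in\mathcal A_-}\eta_b .
$$

The function $e^{-6y|z|}$ is the Fourier transform of a Cauchy probability measure $\rho$. Therefore

$$
\chi(z)=e^{-y}e^{6yz}\int e^{is(z-1/6)}\,d\rho(s).
$$

The oscillating factors only conjugate the operator by diagonal unitaries and multiply it by a phase. In addition, $\chi_{b,0}e^{-36yW_b}\le e^{-y}$. The norm in question is thus at most

$$
e^{-yk}\,\|e^{F_\tau}\mathcal Ke^{-F_0}\|. \tag{7}
$$

An exchange in $I_b$ changes $W_b$ by at most $1/r_b$ and $W_{b-1}$ by at most $1/(2r_b)$. For $x\in I_b$ it follows that $\delta_xF_t\le6yk_b/r_b$, where

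$$
k_b=6\cdot\mathbf 1[b\in\mathcal A_0]+3\cdot\mathbf 1[b-1\in\mathcal A_0]+\mathbf 1[b\in\mathcal A_+\cup\mathcal A_-].
$$

Here $k_b\le10$ and $\sum_bk_b\le9k$. Hence

$$
\delta_xF_t\le\frac{480y}{L}<1,\qquad\sum_x(\delta_xF_t)^2\le\frac{25920\,y^2k}{L}.
$$

The bound $480y/L<1$ follows from Eq. (3).

The operator $e^{F_t}\tilde He^{-F_t}$ is bounded. Its Hermitian part has entries $\tilde H(\omega',\omega)\cosh[F_t(\omega')-F_t(\omega)]$. Since $\cosh z-1\le z^2$ for $|z|\le1$, this Hermitian part differs from $\tilde H$ by at most $25920y^2k\kappa$ in norm.

The family $e^{F_t}e^{-t(\tilde H-E_N)}e^{-F_0}$ starts at the identity and has the generator

$$
\frac\Delta4\sum_{b\in\mathcal A_0}W_b-e^{F_t}(\tilde H-E_N)e^{-F_t}.
$$

By Eq. (5), the Hermitian part of this generator is at most $(8+25920y^2)k\kappa$. Since $\tau\kappa=144/(10^7y)$,

$$
\ln\|e^{F_\tau}\mathcal Ke^{-F_0}\|\le\frac{144\cdot25928}{10^7}\,yk\le0.4yk .
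$$

Together with Eq. (7), this proves the lemma. ∎

*Proof of Theorem 1.* Expand the kernel of $\mathcal K^P$ as a sum over histories $\omega_0,\dots,\omega_P$. The sum converges absolutely, because $\tilde H$ is also bounded on $\ell^1$. Each cell $(b,j)$ of the cylinder $\mathbb Z_B\times\{1,\dots,P\}$ carries the three defect variables of the step $\omega_{j-1}\to\omega_j$. Call a cell *bad* if one of its variables equals 1, and *good* otherwise.

In a good cell, $\eta_b(\omega_j)$ is at distance less than $1/6$ from a point of $\frac12\mathbb Z$. It also differs by less than $1/6$ from both $\eta_{b+1}(\omega_j)$ and $\eta_b(\omega_{j-1})$. Two good cells sharing an edge therefore select the same point of $\frac12\mathbb Z$.

A closed chain of such cells cannot wind around the cylinder, because $\eta_{b+B}=\eta_b+1$. By planar duality [20], every history contains a chain of bad cells, touching along edges or at corners, that joins the first row to the last.

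Regard the defect variables $\chi_s$ as the vertices of a graph. Two vertices are adjacent if their cells coincide or touch, so the degree is at most 26. Call a connected set of vertices *crossing* if it meets both the first and the last row. Let $\phi(\Sigma)$ be 1 if the set $\Sigma$ contains a crossing set, and 0 otherwise. Its multilinear extension is

$$
\Phi(z)=\sum_\Sigma a_\Sigma\prod_{s\in\Sigma}z_s,\qquad
a_\Sigma=\sum_{\Sigma'\subset\Sigma}(-1)^{|\Sigma\setminus\Sigma'|}\phi(\Sigma').
$$

For $z_s\in[0,1]$, $\Phi(z)$ is the probability of a crossing when the vertices are occupied independently with probabilities $z_s$. The chain of bad cells thus shows that $\Phi(\chi)=1$ on every history.

Clearly $a_\emptyset=0$ and $|a_\Sigma|\le2^{|\Sigma|}$. Moreover, $a_\Sigma=0$ unless every connected component of $\Sigma$ is crossing. Indeed, adding or removing a vertex of a noncrossing component never changes $\phi(\Sigma')$, so the terms cancel in pairs.

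Insert $1=\Phi(\chi)$ into the sum over histories. Each monomial gives a product of $P$ operators of the kind estimated in Lemma 5. Therefore

$$
\|\mathcal K^P\|\le\sum_\Sigma|a_\Sigma|e^{-0.6y|\Sigma|}\le e^X-1,\qquad
X=\sum_{C\ \text{crossing}}\big(2e^{-0.6y}\big)^{|C|}.
$$

A crossing set has at least $P$ vertices and contains one of the $3B$ vertices of the first row. In a graph of degree at most 26, a given vertex belongs to at most $(26e)^k$ connected sets of size $k$. Since $52e<e^5$ and $5\le0.2y$, we obtain $X\le6Be^{-0.4yP}$.

The operator $\mathcal K$ is self-adjoint, so $\|\mathcal K\|=\|\mathcal K^P\|^{1/P}$. Letting $P\to\infty$ gives $\|\mathcal K\|\le e^{-0.4y}$. By Eq. (6),

$$
\Delta_N\ge\frac{0.4y}{\tau}=\frac{\Delta}{360}.\qquad∎
$$

## V. Model

We now specialize to the isosceles spin 1/2 three-leg tube. It has $J=J_l$, $w=9J_l/4$, and

$$
u_x=J_r\big(\mathbf S_{x,1}\cdot\mathbf S_{x,2}+\mathbf S_{x,2}\cdot\mathbf S_{x,3}+\alpha\,\mathbf S_{x,3}\cdot\mathbf S_{x,1}\big),\qquad J_r>0 .
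$$

At $\alpha=0$ it is the three-leg ladder. As $\alpha\to\infty$, legs 1 and 3 form rung singlets and leave a single chain. At $\alpha=1$, strong-coupling and numerical studies find a dimerized state with a spin gap [8,9,21].

The disagreement concerns $\alpha$ close to 1. Nishimoto and Arikawa [8] suggested that even an infinitesimal asymmetry might close the spin gap. Sakai *et al.* [9] found a narrow gapped region bounded by Kosterlitz–Thouless transitions. Ref. [10] placed its ends at $\alpha\approx0.95$ and $\alpha\approx1.06$ for $J_r=J_l$. Ref. [11] estimated its half-width as $0.283J_l/J_r$ at strong rung coupling.

## VI. The gapped window

We first show that only two behaviors are possible.

**Theorem 2.** *For every tube of the form (1), exactly one of the following holds.*

*(i) The tube is spin-gapped: $\gamma=\inf_N\Delta_N>0$, with the infimum over even $N$. It is then dimerized, in the following sense. There are an integer $r$ and a rotation-invariant Hermitian operator $D_x$, supported on fewer than $r$ consecutive rungs, such that every ground state satisfies*

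$$
(-1)^{z-x}\langle D_xD_z\rangle\ge\tfrac12\qquad(r\le z-x\le N-r).
$$

*(ii) For every even $N$,*

$$
\frac{2J}{nN}\le\Delta_N<\frac{K_0w}{N}.
$$

*Proof.* If the upper bound in (ii) fails at one length, Theorem 1 and Lemma 1 give $\gamma>0$. Otherwise (ii) holds by Lemma 1. It remains to prove the order in case (i), for which we adapt the ideas of Refs. [18,22].

Put

$$
\varphi_x=\sum_{k=1}^{r-1}\Big(1-\frac kr\Big)m_{x+k},\qquad \varepsilon=\frac{2\pi^2w}{\gamma r}.
$$

Then $h_x+\varphi_x$ is the average height on $r$ consecutive bonds. Let $C_x=\cos2\pi\varphi_x$ and $O_x=\sin2\pi\varphi_x$. The function $G=h_z+\varphi_z-h_x-\varphi_x$ is linear in the $m$'s. Since $h_z-h_x\in\mathbb Z+(z-x)/2$,

$$
(-1)^{z-x}(C_xC_z+O_xO_z)=\cos2\pi G .
$$

A ground state $\psi$ is a singlet. Applying Eq. (2) to the odd functions $G$ and $O_x$ gives $2\pi^2\langle G^2\rangle\le\varepsilon$ and $\langle O_x^2\rangle\le\varepsilon$. Hence $(-1)^{z-x}\langle C_xC_z\rangle\ge1-2\varepsilon$.

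Let $D_x$ be the average of $C_x$ over global rotations, and let $\Pi$ project onto the singlets. Then $D_x\psi=\Pi C_x\psi$. Applying Eq. (2) to $C_x$ gives $\|(1-\Pi)C_x\psi\|^2\le\varepsilon$. Thus

$$
(-1)^{z-x}\langle D_xD_z\rangle\ge1-3\varepsilon .
$$

Choose $r$ so that $\varepsilon\le1/6$. ∎

The order of the threshold in Theorem 1 cannot be lowered. By Lemma 1, a threshold of order $o(1/L)$ would make every tube spin-gapped, including a single spin 1/2 Heisenberg chain.

**Theorem 3.** *Fix $J_l,J_r>0$, and let $\mathcal G$ be the set of $\alpha$ at which the isosceles tube is spin-gapped. Then $\mathcal G$ is open. More precisely, let $\alpha_0\in\mathcal G$ and $\gamma=\inf_N\Delta_N(\alpha_0)$. If*

$$
|\alpha-\alpha_0|\le\frac{\gamma^2}{6K_0wJ_r}, \tag{8}
$$

*then $\Delta_N(\alpha)\ge\gamma/720$ for every even $N\ge3K_0w/\gamma$. At every boundary point of $\mathcal G$, case (ii) of Theorem 2 holds.*

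*Proof.* The spectrum of $\sum_x\mathbf S_{x,3}\cdot\mathbf S_{x,1}$ on $L$ rungs lies in an interval of length $L$. By the variational principle,

$$
|\Delta_L(\alpha)-\Delta_L(\alpha_0)|\le J_rL\,|\alpha-\alpha_0| . \tag{9}
$$

By Eq. (3), there is an even $L$ with $2K_0w/\gamma\le L\le3K_0w/\gamma$. Eqs. (8) and (9) then give

$$
\Delta_L(\alpha)\ge\gamma/2\ge K_0w/L,
$$

and Theorem 1 applies. Finally, the boundary points of an open set do not belong to it. ∎

Theorem 3 excludes the scenario of Ref. [8] for every value of $J_r/J_l$: the tube cannot be spin-gapped at $\alpha=1$ and gapless at values arbitrarily close to 1.

If the tube is spin-gapped at $\alpha=1$, as the numerical studies find, then the component of $\mathcal G$ containing 1 is a dimerized interval $(\alpha_{c1},\alpha_{c2})$ with $\alpha_{c1}<1<\alpha_{c2}$. Inside it, the scaled gap $N\Delta_N$ grows linearly with $N$. At a finite endpoint, the scaled gap stays between two positive constants at all lengths. This is the scaling expected at a Kosterlitz–Thouless point.

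The criterion also controls the strong-coupling reduction, because its constants do not involve $J_r$. At $\alpha=1$ and fixed $L$, first-order degenerate perturbation theory shows that $\Delta_L$ converges, as $J_r\to\infty$, to the spin gap of the spin-chirality model [11,21].

Suppose that this effective model is spin-gapped. Choose one $L$ at which its gap exceeds $3K_0w/L$. Then $\Delta_L\ge2K_0w/L$ for all sufficiently large $J_r$. By Eq. (9) and Theorem 1, the full tube is spin-gapped for

$$
|\alpha-1|\le\frac{K_0w}{L^2J_r}.
$$

This window has the order $J_l/J_r$ found in Ref. [11].

## VII. Conclusion

We have proved that a spin gap above $K_0w/L$ on a single ring implies a uniform spin gap, for Heisenberg tubes with arbitrarily frustrated rungs. Such a tube is either spin-gapped and dimerized, or has a spin gap of exact order $1/L$. For the isosceles three-leg tube, the first behavior occurs on an open set of asymmetries. The finite width of the gapped window, previously inferred from simulations and field theory, is thus a rigorous consequence of the gap at the equilateral point.

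The proof of Theorem 1 uses the assumption on $nS$ only through Eq. (3). It therefore also covers even-leg tubes and integer spins, with $\Delta_L$ replaced by $\min\{\Delta_L,4w\}$.

Several statements remain unproved. We have not established the gap at $\alpha=1$, the finiteness or location of the endpoints, a gap for singlet excitations, or the Kosterlitz–Thouless universality class. The constant $K_0$ has not been optimized and is far too large for the criterion to be checked by simulation. The openness of $\mathcal G$ and the dichotomy of Theorem 2 do not depend on its size.

## References

1. S. Knabe, J. Stat. Phys. **52**, 627 (1988).
2. D. Gosset and E. Mozgunov, J. Math. Phys. **57**, 091901 (2016).
3. S. Michalakis and J. P. Zwolak, Commun. Math. Phys. **322**, 277 (2013).
4. OpenAI, *The periodic spin-one Haldane gap*, preprint (2026), github.com/openai/math.
5. S. Lu, arXiv:2611.11049.
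6. T. Grover, arXiv:2611.07400.
7. *Local determination of low-energy states and gap stability in quantum spin chains*, arXiv:2612.37712.
8. S. Nishimoto and M. Arikawa, Phys. Rev. B **78**, 054421 (2008).
9. T. Sakai, M. Sato, K. Okunishi, Y. Otsuka, K. Okamoto and C. Itoi, Phys. Rev. B **78**, 184415 (2008).
10. A.-M. Chen, Q.-Q. Shi, J.-H. Liu and H.-Q. Zhou, *Ground-state fidelity and tensor network states for quantum spin tubes*, arXiv:1105.3014.
11. Y. Fuji, S. Nishimoto, H. Nakada and M. Oshikawa, arXiv:1311.3041.
12. J. Fröhlich and E. H. Lieb, Commun. Math. Phys. **60**, 233 (1978).
13. F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. **18**, 335 (1978).
14. M. Suzuki, Phys. Rev. B **31**, 2957 (1985).
15. E. H. Lieb and P. Schupp, Phys. Rev. Lett. **83**, 5362 (1999).
16. A. Gendiar, R. Krcmar and T. Nishino, Prog. Theor. Phys. **122**, 953 (2009).
17. M. Aizenman and B. Nachtergaele, Commun. Math. Phys. **164**, 17 (1994).
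18. M. Aizenman, S. Goldstein and J. L. Lebowitz, J. Stat. Phys. **103**, 601 (2001).
19. S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).
20. H. Kesten, *Percolation Theory for Mathematicians* (Birkhäuser, 1982).
21. K. Kawano and M. Takahashi, J. Phys. Soc. Jpn. **66**, 4001 (1997).
22. E. Lieb, T. Schultz and D. Mattis, Ann. Phys. (N.Y.) **16**, 407 (1961).
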